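# Deciding Equivalence in the ν-Calculus Beyond First Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pitts and Stark showed in 1993 that contextual equivalence in the ν-calculus is decidable at first-order types. Their method fails already at $(\nu\to o)\to o$. We prove decidability at this type, and more generally at every type whose last argument is first-order and whose other arguments are ground. The proof folds the unboundedly many names that a context can collect into one finite pool, following a construction of Milius and Wißmann for orbit-finite coalgebras. This leads to a complete classification of the decision problem by the orders of the arguments.

## 1 Introduction

Many programming languages let a program create something new, such as a reference, an exception, a channel or a key. The *ν-calculus* of Pitts and Stark [14] isolates this feature. It is the simply typed call-by-value λ-calculus over a type $o$ of booleans and a type $\nu$ of names, where names can be generated and tested for equality. It has neither store nor recursion, and all its programs terminate.

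Nevertheless, it is hard to tell when two terms are contextually equivalent. The standard example is
$$\nu a.\,\nu b.\,\lambda f.\,(f\,a\Leftrightarrow f\,b)\;\approx\;\lambda f.\,\mathsf{true}\qquad\text{at type }(\nu\to o)\to o. \tag{1}$$
The function $f$ receives both private names but cannot tell them apart. In proving this one must allow for $f$ calling the left-hand function again, with an argument built from the name just received, and so on to any depth. Pitts and Stark gave a logical relation that is complete and decidable at first-order types, but it does not prove (1). To our knowledge, no decision procedure has since been published even for the type of (1).

Our main result (Theorem 3.9) is that contextual equivalence is decidable at all types
$$\gamma_1\to\cdots\to\gamma_k\to\sigma\to\gamma\qquad(k\ge0,\ \ \gamma_1,\dots,\gamma_k,\gamma\text{ ground},\ \ \sigma\text{ first-order}). \tag{2}$$
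There is no restriction on the terms or on the arity of $\sigma$. In particular, all second-order types with a single argument are covered.

The starting point is an idea from Milius and Wißmann's work on rational λ-trees [11]. They turn an orbit-finite coalgebra into a finite one by keeping only the states supported by a fixed finite pool of names, and reusing a name from the pool whenever a binder needs one. The closures that a term of type (2) can return also form an orbit-finite coalgebra. However, a context may hold arbitrarily many of them, and they may share names. We show that the sharing of names known to the context can be undone by a program, and that the remaining sharing follows a tree of bounded height. Different branches of this tree can then reuse the same pool. It follows that every true equivalence has a finite, checkable certificate.

Section 2 recalls the calculus and its model in nominal sets, and Section 3 proves the main result. In Section 4 we apply it to classify the problem by the orders of the arguments. A reduction from counter machines shows that, in these terms, (2) and the first-order types are the only decidable cases. Section 5 lists what remains open.

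**Related work.** Equation (1) has been proved with refined logical relations by Stark [16] and with bisimulations by Benton and Koutavas [3]; see Tzevelekos [18] for a comparison. The bisimulations of [3] are complete, but they quantify over terms and do not give an algorithm. Jeffrey and Rathke [8] obtained a sound and complete bisimulation after adding assignment. Sabok et al. [15] gave normal forms and a fully abstract probabilistic model at first order.

Classifications by type are known for languages with store. For the language RML, Cotton-Barratt et al. [4] showed undecidability at every second-order type with a functional argument that is not the last one. Such results do not transfer to the ν-calculus, since a context with store can save the names it receives, which refutes (1). Loader [9] proved undecidability for finitary PCF, which has divergence but no names.

Our certificates are upward closed sets for a well-quasi-order, as in the theory of well-structured systems [1, 6]. The use of trees of bounded height is close to the work of Ding [5] and to Meyer's depth-bounded processes [10]. The reduction to pairs in Lemma 3.4 is in the spirit of Baker and Pixley [2].

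## 2 Preliminaries

We assume familiarity with the simply typed λ-calculus and with monads. The proofs of Lemmas 2.2, 2.4 and 2.5 are in the appendix.

### 2.1 The ν-Calculus

Types and terms are given by
$$\theta::=o\mid\nu\mid\theta\to\theta,\qquad M::=x\mid\mathsf{true}\mid\mathsf{false}\mid\mathsf{if}\ M\ \mathsf{then}\ M\ \mathsf{else}\ M\mid\mathsf{new}\mid M=M\mid\lambda x.M\mid MM.$$
Here $\mathsf{new}:\nu$ generates a fresh name, $=$ compares names, and evaluation is call-by-value. We write $\mathsf{let}\ x=M\ \mathsf{in}\ M'$ for $(\lambda x.M')M$ and $\nu x.M$ for $\mathsf{let}\ x=\mathsf{new}\ \mathsf{in}\ M$.

The types $o$ and $\nu$ are *ground*, and $\gamma$ ranges over them. They have order $0$, and $\mathrm{ord}(\theta\to\theta')=\max(\mathrm{ord}\,\theta+1,\mathrm{ord}\,\theta')$. Closed terms of the same type are *contextually equivalent*, written $M_0\approx M_1$, if $C[M_0]$ and $C[M_1]$ evaluate to the same boolean for every closed context $C$ of type $o$.

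### 2.2 Nominal Sets

Fix a countably infinite set $\mathbb A$ of names. A *nominal set* is a set with an action of the finite permutations of $\mathbb A$ in which every element $x$ has a finite support [13]. The least one is $\operatorname{supp}x$. For a finite $N\subseteq\mathbb A$ we write $N\mathbin\#x$ if $N\cap\operatorname{supp}x=\emptyset$. A nominal set is *orbit-finite* if it has finitely many orbits. The construction of [11] rests on the following fact.

**Lemma 2.1** ([11]). *Let $X$ be orbit-finite and let $W\subseteq\mathbb A$ be finite. Then only finitely many elements of $X$ are supported by $W$.*

If $W$ is at least as large as every support in $X$, these elements meet every orbit. We then call $W$ a *pool* for $X$.

Name generation is modelled by a monad $T$. The elements of $TX$ are written $\langle N\rangle x$, with $N\subseteq\mathbb A$ finite and $x\in X$. We have $\langle N\rangle x=\langle N'\rangle x'$ iff $\operatorname{supp}x\setminus N=\operatorname{supp}x'\setminus N'$ and some permutation fixing this set pointwise maps $x$ to $x'$. This set is the support of $\langle N\rangle x$. For $t=\langle N'\rangle x$ we abbreviate $\langle N\cup N'\rangle x$ by $\langle N\rangle t$.

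The unit is $x\mapsto\langle\emptyset\rangle x$. The extension of a finitely supported map $\kappa:Z\to TX$ is given by $\kappa^*(\langle N\rangle d)=\langle N\rangle\kappa(d)$ for $N\mathbin\#\kappa$. Note that $T2\cong2$ and $T\mathbb A\cong\mathbb A+\{\mathsf{new}\}$.

An equivariant relation ${\models}\subseteq X\times Y$ *lifts* to $TX\times TY$: put $s\models t$ if $s=\langle N\rangle x$ and $t=\langle N\rangle y$ for some $N$ and some $x\models y$.

**Lemma 2.2.**

1. *If $s\models t$, then $\langle N\rangle s\models\langle N\rangle t$.*
2. *If $\langle N\rangle x\models t$ and $N\mathbin\#t$, then $t=\langle N\cup N'\rangle y$ for some $y$ with $x\models y$. The set $N'$ can be chosen to avoid any given finite set. The same holds with the two sides exchanged.*
3. *Let $\kappa:Z\to TX$ be supported by a finite set $S$. Then $\kappa^*(s)\models t$ iff there are $N,d,t'$ with $N\cap S=\emptyset$, $s=\langle N\rangle d$, $t=\langle N\rangle t'$ and $\kappa(d)\models t'$.*

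### 2.3 The Nominal Model

Put $[\![o]\!]=2$ and $[\![\nu]\!]=\mathbb A$, and let $[\![\theta\to\theta']\!]$ consist of the finitely supported maps $[\![\theta]\!]\to T[\![\theta']\!]$. A term $\Gamma\vdash M:\theta$ denotes an equivariant map $[\![\Gamma]\!]\to T[\![\theta]\!]$ in the usual monadic way, with $[\![\mathsf{new}]\!]=\langle\{a\}\rangle a$. For λ-abstractions and booleans we usually omit the unit $\langle\emptyset\rangle$.

The model is *adequate*: a closed term of type $o$ denotes the boolean to which it evaluates ([17]; see also [13, Section 9.6]).

**Lemma 2.3.** *Let $M_0,M_1:\theta$ be closed, and let $F_j=\lambda z.M_j:o\to\theta$. Then $M_0\not\approx M_1$ iff there is a term $u:o\to\theta\vdash U:o$ that denotes $\mathsf{true}$ at $[\![F_0]\!]$ and $\mathsf{false}$ at $[\![F_1]\!]$.*

*Proof.* Given a separating context $C$, take $U=C[u\ \mathsf{true}]$ or its negation. Given $U$, take the context $\mathsf{let}\ u=\lambda z.[-]\ \mathsf{in}\ U$. In both cases apply adequacy. ∎

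*Normal forms* $C$ are given by the following grammar, where $x,x'$ are ground variables, $u$ is a variable of function type and $y$ is any variable:
$$\begin{aligned}
V&::=x\mid\lambda y.C,\\
E&::=\mathsf{true}\mid\mathsf{false}\mid\mathsf{new}\mid x=x'\mid u\,V,\\
C&::=V\mid\mathsf{if}\ x\ \mathsf{then}\ C\ \mathsf{else}\ C\mid\mathsf{let}\ y=E\ \mathsf{in}\ C.
\end{aligned}$$
They are a variant of the canonical forms used in algorithmic game semantics, for example in [4].

**Lemma 2.4.** *From every term one can compute a normal form with the same denotation.*

We also need that a program can exchange two names that it knows, even inside a function.

**Lemma 2.5.** *For every type $\theta$ there is a term $x:\nu,\,y:\nu,\,v:\theta\vdash\mathsf{sw}_\theta:\theta$ whose denotation at $(a,b,d)$ is $\langle\emptyset\rangle\big((a\ b)\cdot d\big)$.*

## 3 Finite Certificates for Equivalence

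Passing from $M_j$ to $\lambda z.M_j$ preserves the form (2). By Lemmas 2.3 and 2.4, it therefore suffices to solve the following problem. We are given closed λ-abstractions $F_0,F_1$ in normal form, of type $\gamma_1\to\cdots\to\gamma_k\to\sigma\to\gamma$. We must decide whether some term $U$ separates them as in Lemma 2.3.

For $0\le j\le k$ put $\tau_j=\gamma_{j+1}\to\cdots\to\gamma_k\to\sigma\to\gamma$.

### 3.1 States and Runs

No variable of function type is in scope in $F_0$ or $F_1$ before the argument $f:\sigma$ is bound. After that, only $f$ and its partial applications can be applied, and only to ground variables. Hence every λ-subterm of $F_0$ or $F_1$ has one of the types $\tau_j$, and *all its free variables are ground*. Let $m\ge1$ bound the number of these variables, and let $h$ bound the number of applications in $F_0$ and in $F_1$.

A *state of level $j$* is a λ-subterm of type $\tau_j$ together with an assignment of booleans and names to its free variables. The states form an orbit-finite set $Q$ with supports of size at most $m$. A state $q$ of level $j$ has a denotation $[\![q]\!]\in[\![\tau_j]\!]$, which depends equivariantly on $q$.

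If $j<k$, executing the body of $q$ on a ground value $z$ yields an element $\delta(q,z)=\langle N\rangle q'$ of $TQ$ with $[\![q]\!](z)=\langle N\rangle[\![q']\!]$. The map $\delta$ is equivariant and computable.

A state of level $k$ is applied to a function. The next definition describes the part of that function which it inspects.

**Definition 3.1.** For types $\theta$ of order at most $1$, the nominal sets $\mathcal B_\theta$ of *transcripts* are
$$\mathcal B_\gamma=[\![\gamma]\!],\qquad\mathcal B_{\gamma\to\theta}=\big([\![\gamma]\!]\times T\mathcal B_\theta\big)^*.$$
The relation ${\models}\subseteq[\![\theta]\!]\times\mathcal B_\theta$ is equality at ground types. At function types, $f\models b$ means that $f(z)\models B$, in the lifted sense, for all entries $(z,B)$ of the list $b$.

A ground transcript has *size* $1$. The size of a list is $1$ plus the sizes of the $B$ in its entries, and $\langle N\rangle b$ has the size of $b$.

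A transcript of size $n$ has at most $2n$ names in its support, and the transcripts of a given type and size form an orbit-finite set. The binders in a transcript record where names are generated. This matters because a partial application of $f$ may generate names that several later calls share.

Let $q$ be a state of level $k$ with term $\lambda f.C$. A *run* of $q$ executes $C$ without knowing $f$, as follows.

- At $\mathsf{new}$ it picks a new name, that is, one which is not in $q$ and has not yet occurred in the run.
- At $\mathsf{let}\ y=u\,x$ it picks a set $N$ of at most $h$ new names. If $y$ is ground, it then chooses an arbitrary value for $y$.
- All other steps are determined by the values of the ground variables.

For each function variable $u$ of the run, let $b_u$ list the pairs $(z,\langle N\rangle b')$ for all executed steps $\mathsf{let}\ y=u\,x$. Here $z$ is the value of $x$, and $b'$ is the value chosen for $y$ if $y$ is ground and $b_y$ otherwise. Let $P$ be the set of all new names picked, and let $v$ be the final value. We identify the run with the triple $(P,b_f,\langle P\rangle v)$.

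The transcript $b_f$ has size at most $h+1$. Up to permutation there are finitely many states and runs, and they can be listed effectively.

**Lemma 3.2.** *Let $q$ be a state of level $k$ and let $f\in[\![\sigma]\!]$.*

1. *If $(P,b,t)$ is a run of $q$ with $f\models b$ and $P\mathbin\#f$, then $[\![q]\!](f)=t$.*
2. *For every finite $S\supseteq\operatorname{supp}f$ there is a run $(P,b,t)$ of $q$ with $f\models b$ and $P\cap S=\emptyset$.*

*Proof.* (1) We evaluate the denotation of $C$ along the run and maintain three conditions. Ground variables have the same values as in the run. Each function variable $u$ has a value $f_u\models b_u$. The names of $P$ that have not yet been picked are fresh for the environment.

By the last condition, $\mathsf{new}$ may return the name picked by the run. At an application with entry $(z,\langle N\rangle b')$ we have $f_u(z)\models\langle N\rangle b'$ and $N\mathbin\#f_u(z)$. Lemma 2.2(2) gives $f_u(z)=\langle N\cup N'\rangle d$ with $d\models b'$, where $N'$ is fresh for the environment and the whole run. Binding $y$ to $d$ preserves the three conditions. The final result is $\langle P\cup N''\rangle v$, where $N''$ is the union of the sets $N'$. This equals $\langle P\rangle v$.

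(2) Evaluate the denotation of $C$. At each application choose a representation $f_u(z)=\langle N^+\rangle d$ in which $N^+$ avoids $S$ and all names met so far, and treat $\mathsf{new}$ likewise. Let $N$ consist of those names in $N^+$ that are the result of this or a later application. Then $|N|\le h$, and these sets together with the ground results define a run.

The names in $N^+\setminus N$ are never values of ground variables. Hence $\langle N\rangle b'=\langle N^+\rangle b'$ in every entry, and $f_u\models b_u$ follows by induction on the type of $u$. ∎

### 3.2 Tasks

A piece of code in the context is executed in several environments, and in each of them it should behave in a prescribed way. We record such requirements in a table.

**Definition 3.3.** Let $\theta$ be ground, or $\sigma$, or the type of a partial application of $\sigma$. A *task* of type $\theta$ consists of

- a list $\Gamma$ of variables, called *columns*, each of ground type or of some type $\tau_j$;
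- a finite list of *rows* $(c_i,B_i)$, where $B_i\in T\mathcal B_\theta$, and $c_i$ assigns ground values to the ground columns and states of level $j$ to the columns of type $\tau_j$.

A term $\Gamma\vdash U:\theta$ *solves* the task if $[\![U]\!](c_i)\models B_i$ for all $i$, where states stand for their denotations. A *selection* of a task is obtained by deleting columns.

Our problem is whether the task $G$ with one column and the two rows $(F_0,\mathsf{true})$ and $(F_1,\mathsf{false})$ is solvable. A task with a solvable selection is solvable. By equivariance, solvability is also unaffected by applying a separate permutation to each row.

**Lemma 3.4.** *A task of ground type is solvable if every subtask consisting of one or two of its rows is solvable.*

*Proof.* Call two rows *similar* if every term of type $o$ has the same value in both environments. A finite decision tree of such terms separates the similarity classes. We may therefore assume that all rows are similar.

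Let $U$ solve row $1$, and let $U'$ solve rows $1$ and $i$. We show that $[\![U]\!](c_i)=[\![U']\!](c_i)$, so that $U$ solves row $i$. At type $o$ this follows directly from similarity. At type $\nu$ there are two cases. If $B_1$ is a name, then $U=U'$ is true at $c_1$ and hence at $c_i$. If $B_1=\mathsf{new}$, then $U=U$ and $U'=U'$ are false at $c_1$ and hence at $c_i$, so both terms denote $\mathsf{new}$ there. ∎

We now give rules for deriving tasks. In each rule the conclusion has type $\theta$ and rows $(c_i,B_i)$. We write $c_id$ for $c_i$ extended by the entry $d$ in a new column.

- **Base.** The type $\theta$ is ground, and $B_i=[\![U]\!](c_i)$ for all $i$, where $U$ is one of $\mathsf{true}$, $\mathsf{false}$, $\mathsf{new}$, $x$ or $x=x'$. There are no premises.
- **If.** For a boolean column $x$, one premise consists of the rows where $x$ is true and the other of the rows where it is false.
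- **Abs.** The type $\theta$ is a function type, and $B_i=\langle N_i\rangle b_i$ with $N_i\mathbin\#c_i$. The premise has a row $(c_iz,B')$ for every $i$ and every entry $(z,B')$ of $b_i$.
- **Let.** We have $B_i=\langle N_i\rangle B_i'$ with $N_i\mathbin\#c_i$, and the $d_i$ are values of one ground type. The first premise has rows $(c_i,\langle N_i\rangle d_i)$ and the second has rows $(c_id_i,B_i')$.
- **Step.** For a column $u$ of level less than $k$ and a ground column $x$, we have $\delta(c_i(u),c_i(x))=\langle N_i\rangle d_i$ and $B_i=\langle N_i\rangle B_i'$ with $N_i\mathbin\#c_i$. The premise has rows $(c_id_i,B_i')$.
- **Call.** There are at most two rows. For a column $u$ of level $k$, each $(P_i,b_i,B_i)$ is a run of $c_i(u)$ with $P_i\mathbin\#c_i$. The premise has type $\sigma$ and rows $(c_i,\langle\emptyset\rangle b_i)$.
- **Pair.** The type $\theta$ is ground. The premises are all subtasks with one or two rows.

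Only tasks of a special shape occur in a derivation of $G$. Put $R=2h+2$. Call a name *hidden* in a row if it occurs in a state of that row but is not the entry of a name column in that row.

**Definition 3.5.** A task is *admissible* if the sizes of the $B_i$ sum to at most $R$ and the following holds. One can assign to each state column $u$ a word $w_u$ over $\mathbb N$, whose length is the level of $u$, and in each row to each hidden name a word, its *owner*, such that in every row $i$:

1. if a hidden name occurs in $c_i(u)$, then its owner is a prefix of $w_u$;
2. at most $m$ hidden names have the same owner.

The word $w_u$ records the sequence of applications that produced $u$, and the owner of a name records the application that generated it. The words $w_u$ are common to all rows.

An admissible task has at most $R$ rows. Admissibility is decidable, since only the shape of the tree of prefixes matters. The task $G$ is admissible.

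**Lemma 3.6.**

1. *If the conclusion of a rule is admissible, then so are its premises.*
2. *Any $n$ columns of an admissible task belong to an admissible selection with at most $n(1+Rm)$ columns.*

*Proof.* (1) The premise of Call has total size at most $2(h+1)=R$, and no other rule increases the total size. The conditions on owners survive the deletion and duplication of rows. They also survive the addition of a ground column, which can only remove hidden names.

In Step, give the new column the word $w_ue$, where $e$ is an unused letter. A hidden name of $d_i$ either occurs in $c_i(u)$ or lies in $N_i$. In the first case it keeps its owner. There are at most $m$ names of the second kind, they occur in no other state of the row, and we give them the owner $w_ue$.

(2) For each chosen state column, each row, and each name of that state which is not hidden, add a column holding that name. Every name hidden in the resulting selection is hidden in the original task, so the same words can be used. ∎

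A set of admissible tasks is *closed* if it contains every admissible conclusion of a rule whose premises it contains.

**Proposition 3.7.** *The solvable admissible tasks form the least closed set.*

*Proof.* We first check that the rules preserve solvability. This is clear for Base and If, and for Pair it is Lemma 3.4. For Let and Step use a let-expression and Lemma 2.2(3).

For Abs, let $U$ solve the premise and put $f_i=[\![\lambda z.U]\!](c_i)$. Then $f_i\models b_i$ and $N_i\mathbin\#f_i$, so $\langle\emptyset\rangle f_i=\langle N_i\rangle f_i\models B_i$.

For Call, let $U$ solve the premise. By Lemma 2.2(2) we have $[\![U]\!](c_i)=\langle N'\rangle f$ with $f\models b_i$ and with $N'$ fresh for $c_i$, $P_i$ and $B_i$. Since $\operatorname{supp}f\subseteq\operatorname{supp}c_i\cup N'$, we have $P_i\mathbin\#f$. Lemma 3.2(1) gives $[\![u\,U]\!](c_i)=\langle N'\rangle B_i=B_i$.

Conversely, let $\mathcal X$ be closed. We show by induction on the normal form $C$ that every admissible task solved by $C$ is in $\mathcal X$. All premises used below are admissible by Lemma 3.6(1).

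If $C$ is a ground variable or a conditional, use Base or If. If $C=\lambda z.C'$, then Lemma 2.2(2) gives $B_i=\langle N_i\rangle b_i$ with $N_i\mathbin\#c_i$ and $[\![C]\!](c_i)\models b_i$. So $C'$ solves the premise of an instance of Abs.

Now let $C$ be $\mathsf{let}\ y=E\ \mathsf{in}\ C'$. If $E=u\,x$ with $u$ of level less than $k$, apply Lemma 2.2(3) with $s=\delta(c_i(u),c_i(x))$. This gives an instance of Step whose premise is solved by $C'$.

Otherwise $E$ is ground. Lemma 2.2(3) then gives an instance of Let whose second premise is solved by $C'$ and whose first premise has rows $(c_i,[\![E]\!](c_i))$. The first premise follows from Base unless $E=u\,V$ with $u$ of level $k$. In that case, by Pair, we may assume that it has at most two rows. By Lemma 3.2, each $c_i(u)$ has a run $(P_i,b_i,[\![E]\!](c_i))$ with $[\![V]\!](c_i)\models b_i$ and $P_i\mathbin\#c_i$. This is an instance of Call whose premise is solved by the smaller normal form $V$. ∎

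### 3.3 Folding a Task into a Finite Pool

Derivations involve tasks with arbitrarily many columns, so Proposition 3.7 is not yet an algorithm. Moreover, states can share names in arbitrary patterns. For example, a context that has
$$\lambda x.\lambda y.\lambda f.\,(f\,x\Leftrightarrow f\,y):\nu\to\nu\to(\nu\to o)\to o$$
can create one state for each edge of any finite graph on its own names. The next proposition shows that such patterns do not help to solve a task.

**Proposition 3.8.** *There is a number $n$, depending only on $F_0$ and $F_1$, such that every solvable admissible task has a solvable admissible selection with at most $n$ columns.*

*Proof.* By Lemma 3.6(2) it suffices to find a solvable selection of bounded size, admissible or not.

*Step 1: making the rows uniform.* Group the rows by the values of their boolean columns and by the equalities between their name columns. Suppose that each group has a solvable selection of bounded size. Take the union of these selections. For any two rows in different groups, add one or two columns that witness the difference. The resulting selection is solved by a term that first determines the group.

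So we may assume that there is one group. The boolean columns are then constant, and name columns that agree in one row agree in all. Deleting the boolean columns and the repeated name columns preserves solvability and admissibility. It thus suffices to treat *plain* tasks: those without boolean columns in which the name columns have distinct entries in each row.

*Step 2: unsharing the known names.* Let $J$ be plain and admissible. Call a name column $x$ *pinned* if $c_i(x)\in\operatorname{supp}B_i$ for some $i$. There are at most $2R$ pinned columns. For a state column $u$, let $A_u$ be the set of unpinned name columns $x$ such that $c_i(x)\in\operatorname{supp}c_i(u)$ for some $i$. Then $|A_u|\le Rm$.

Define a task $J^\circ$ with the same transcripts as follows.

- Keep the pinned columns and delete all other name columns.
- For each $u$ and each $x\in A_u$, add a name column $x_u$. In row $i$ fill these columns with pairwise distinct names $a_{i,x,u}$ that are fresh for $(c_i,B_i)$.
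- Replace $c_i(u)$ by its image under the disjoint transpositions $(c_i(x)\ \,a_{i,x,u})$ for $x\in A_u$.

We claim that $J$ is solvable iff $J^\circ$ is. Let $U$ solve $J$. Let $U^\circ$ generate fresh names for the deleted columns, undo the transpositions by Lemma 2.5, and then execute $U$. Let $N_i$ be the set of entries of the deleted columns in row $i$. These entries are distinct. They are fresh for $B_i$ because their columns are unpinned. They are fresh for the new environment $c_i^\circ$ because they have been swapped out of every state. Therefore
$$[\![U^\circ]\!](c_i^\circ)=\langle N_i\rangle[\![U]\!](c_i)\models\langle N_i\rangle B_i=B_i$$
by Lemma 2.2(1). The converse is proved in the same way, generating the names $a_{i,x,u}$ instead.

For a set $Z$ of state columns, let $J_Z$ be the selection of $J$ on $Z$, the pinned columns and the sets $A_u$ with $u\in Z$. It has at most $2R+|Z|(1+Rm)$ columns. Observe that $(J_Z)^\circ$ is the selection of $J^\circ$ on $Z$, the pinned columns and the columns $x_u$ with $u\in Z$. The claim applies to $J_Z$ as well.

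*Step 3: reusing names.* Call a name *global* in row $i$ of $J^\circ$ if it lies in $\operatorname{supp}B_i$ or is the entry of a pinned column. Each row has at most $4R$ global names. Every other name in the state at column $u$ is either *local*, that is, the entry of one of the columns $x_u$, or a hidden name whose owner is a prefix of $w_u$.

Fix a pool
$$W=W_{\mathrm{gl}}\uplus W_{\mathrm{loc}}\uplus W_0\uplus\cdots\uplus W_k,\qquad|W_{\mathrm{gl}}|=4R,\quad|W_{\mathrm{loc}}|=Rm,\quad|W_j|=m.$$
In each row, give the names *codes* in $W$ by injecting

- the global names into $W_{\mathrm{gl}}$;
- for each $u$, its local names into $W_{\mathrm{loc}}$;
- for each word $w$ of length at most $k$, the non-global hidden names with owner $w$ into $W_{|w|}$.

Different columns and different owners reuse the same codes. However, the coding is injective on the global names together with the names belonging to any one state column, since $w_u$ has only one prefix of each length.

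Now form a labelled tree $t(J)$. Its nodes are the empty word, all prefixes of the words $w_u$, and one additional leaf below $w_u$ for every state column $u$. The root is labelled by $\theta$ and by the coded transcripts and pinned entries of all rows. The leaf for $u$ is labelled by the coded entries of $u$ and of the columns $x_u$ in all rows. The other nodes carry a blank label. The tree has height at most $k+1$. By Lemma 2.1, its labels come from a finite set that does not depend on $J$.

*Step 4: comparing trees.* An *embedding* of trees is an injection that preserves the root, the parent relation and the labels. Trees of bounded height over a finite set of labels are well-quasi-ordered by embeddability. This follows by induction on the height from Higman's lemma [7], which says that finite sequences over a well-quasi-order are well-quasi-ordered by subsequence embedding.

Hence there are finitely many solvable, plain, admissible tasks $K_1,\dots,K_p$ such that, for every solvable, plain, admissible $J$, some $t(K_j)$ has an embedding $\varphi$ into $t(J)$. Write $K=K_j$, and let $Z$ be the set of state columns of $J$ whose leaves lie in the image of $\varphi$.

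The roots have the same label, so $K$ and $J$ have the same type and the same number of rows. In each row, map the names of $K^\circ$ to those of $J^\circ$ as follows.

- A global name goes to the global name with the same code.
- A local name of $u$ goes to the local name of $\varphi(u)$ with the same code.
- A non-global hidden name with owner $w$ goes to the name with owner $\varphi(w)$ and the same code.

In the last case the required name exists. Indeed, its code occurs in the label of a leaf below $w$, hence in the label of a leaf below $\varphi(w)$, and $|\varphi(w)|=|w|$. The map is injective because $\varphi$ is, so it extends to a permutation. Since $\varphi$ preserves labels, these permutations, one for each row, turn $K^\circ$ into $(J_Z)^\circ$, up to renaming and reordering the columns.

As $K$ is solvable, so are $K^\circ$, $(J_Z)^\circ$ and $J_Z$. Finally, $|Z|$ is the number of state columns of one of $K_1,\dots,K_p$, so $J_Z$ has bounded size. ∎

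This proof does not compute $n$, but the algorithm does not need to know it.

**Theorem 3.9.** *There is an algorithm that, given a type of the form (2) and closed terms $M_0,M_1$ of that type, decides whether $M_0\approx M_1$.*

*Proof.* We have to decide whether $G$ is solvable. Identify columns with their positions. For each $n$, the admissible tasks with at most $n$ columns then form an orbit-finite set, whose orbits can be listed by working in a sufficiently large pool. For a union $S$ of such orbits, let ${\uparrow}S$ be the set of admissible tasks that have a selection in $S$. Membership in ${\uparrow}S$ is decidable. Call $(n,S)$ a *certificate* if ${\uparrow}S$ is closed and does not contain $G$.

*A certificate exists iff $G$ is unsolvable.* A closed set contains all solvable admissible tasks by Proposition 3.7, which gives one direction. For the other, take $n$ from Proposition 3.8, and let $S$ consist of the solvable admissible tasks with at most $n$ columns. Then ${\uparrow}S$ is the set of all solvable admissible tasks, which is closed.

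*It is decidable whether $(n,S)$ is a certificate.* Suppose that some rule instance has its premises in ${\uparrow}S$ and an admissible conclusion outside ${\uparrow}S$. There are at most $R^2$ premises, and each has a selection in $S$. Mark the columns of the conclusion that occur in these selections, and the at most two columns mentioned by the rule. By Lemma 3.6(2), the marked columns belong to an admissible selection with at most
$$n'=(R^2n+2)(1+Rm)$$
columns.

Delete the other columns of the conclusion throughout the instance. The result is again a rule instance, since deleting columns preserves the freshness conditions. Its premises are admissible by Lemma 3.6(1), and they still have their selections in $S$. Its conclusion is still outside ${\uparrow}S$.

It therefore suffices to inspect instances whose conclusion has at most $n'$ columns. After unused names are removed from the sets $N_i$, the number of names in such an instance has a computable bound. By equivariance we may take all these names from one finite pool, which leaves a finite search.

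Now run two searches in parallel, one for a context separating $M_0$ from $M_1$ and one for a certificate. Each candidate context can be tested because evaluation terminates. Exactly one of the searches succeeds. ∎

## 4 Application: Classification by the Orders of the Arguments

The *profile* of a type $\sigma_1\to\cdots\to\sigma_n\to\gamma$ is the sequence $(\mathrm{ord}\,\sigma_1,\dots,\mathrm{ord}\,\sigma_n)$. Pitts and Stark settled the profiles $(0,\dots,0)$, and Theorem 3.9 settles the profiles $(0,\dots,0,1)$. We complete the classification by showing that no other profile is decidable.

### 4.1 A Functional Argument That Is Not Last

If a function is supplied earlier, a returned closure can keep it. The supports of the closures are then no longer bounded, and a computation of any length can be stored in one of them.

**Proposition 4.1.** *Contextual equivalence is undecidable at $(o\to\nu\to\nu)\to\nu\to\nu$.*

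*Proof.* We reduce from the halting problem for deterministic two-counter machines started at instruction $0$ with both counters zero [12].

*The encoding.* Let $l,r:\mathbb A\to\mathbb A$ be functions. The *height* of a name $a$ is the least $n$ with $r^{n+1}a=r^na$, if there is one. Put $a[i]=l(r^i(l\,a))$ for $0\le i\le3$. The name $a$ *represents* the configuration $(p,n_1,n_2)$ if $a[0],a[1],a[2]$ have heights $p,n_1,n_2$.

Having a given fixed height is a boolean combination of equations, and so are the following conditions.

- $\mathrm{Init}(y)$ says that $y$ represents $(0,0,0)$.
- $\mathrm{Halt}(x)$ says that the height of $x[0]$ is the halting instruction.
- $\mathrm{Next}(x,y)$ is a disjunction over the transitions of the machine. Each disjunct fixes the heights of $x[0]$ and $y[0]$. For counter $i$, it expresses a zero test by $r(x[i])=x[i]$, no change by $y[i]=x[i]$, an increment by $r(y[i])=x[i]\ne y[i]$, and a decrement by $y[i]=r(x[i])\ne x[i]$.

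If $x$ represents a configuration and $\mathrm{Next}(x,y)$ holds, then $y$ represents its successor.

For $f:\nu\to\nu$ put $\bar f=\lambda x.\,\mathsf{let}\ y=f\,x\ \mathsf{in}\ \mathsf{if}\ y=f\,x\ \mathsf{then}\ y\ \mathsf{else}\ x$. This replaces the result $\mathsf{new}$ by the argument, so it computes a function $\mathbb A\to\mathbb A$. With $X_0=x$ and $X_1=\mathsf{new}$, define
$$\begin{aligned}
M_j=\lambda g.\ &\mathsf{let}\ f=g\ \mathsf{true}\ \mathsf{in}\ \mathsf{let}\ f'=g\ \mathsf{true}\ \mathsf{in}\ \mathsf{let}\ e=g\ \mathsf{false}\ \mathsf{in}\\
&\lambda x.\ \mathsf{let}\ y=x[3]\ \mathsf{in}\\
&\qquad\mathsf{if}\ \mathrm{Own}(x)\wedge\mathrm{Halt}(x)\ \mathsf{then}\ X_j\\
&\qquad\mathsf{else\ if}\ \mathrm{Init}(y)\vee(\mathrm{Own}(x)\wedge\mathrm{Next}(x,y))\ \mathsf{then}\ y\ \mathsf{else}\ x.
\end{aligned}$$
Here $l=\bar f$, $l'=\overline{f'}$ and $r=\bar e$, and $\mathrm{Own}(x)$ stands for $l\,x\ne x\wedge l'x=x$.

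*Suppose that the machine halts,* with configurations $C_0,\dots,C_n$. The context generates names $d_0,\dots,d_H$ for a sufficiently large $H$, a name $t_{-1}$, and names $a_{i,p}$ for $-1\le i\le n$ and $0\le p\le3$. It defines $g$ as follows.

- $g\ \mathsf{false}$ returns the function with $d_{p+1}\mapsto d_p$, and $a_{i,p}\mapsto a_{i,p+1}$ for $p<3$.
- $g\ \mathsf{true}$ generates names $t_0,\dots,t_n$. It returns the function with $t_i\mapsto a_{i,0}$, with $a_{i,3}\mapsto t_{i+1}$ for $i<n$, and with $a_{i,p}\mapsto d_{C_i(p)}$ for $i\ge0$ and $p<3$.

Both functions fix all other names. The function $s=M_j\,g$ maps $t_i$ to $t_{i+1}$ for $i<n$. So the context can compute $t_n$ from $t_{-1}$ and test whether $s\,t_n=t_n$. This is true for $j=0$ and false for $j=1$.

*Suppose that the machine does not halt.* We use the logical relation of Pitts and Stark [14], read in the nominal model. A *world* is a pair $(S,K)$ of finite sets of names with $K\subseteq S$, where $K$ holds the public names. A world $(S',K')$ *extends* it if $S\subseteq S'$ and $K'\cap S=K$. On elements supported by $S$, define $\sim$ at $(S,K)$ as follows.

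- Booleans are related if they are equal. Names are related if they are equal and lie in $K$.
- Functions are related if, at every extension, they map related arguments to related computations.
- Computations are related if they can be written $\langle S'\setminus S\rangle x$ and $\langle S'\setminus S\rangle x'$ with $x\sim x'$ at some extension $(S',K')$.

This definition is equivariant, and related values remain related at extensions. By induction on terms, every term maps related environments to related computations. For $\mathsf{new}$ one adds the generated name to both $S$ and $K$, and for sequential evaluation one composes extensions. By Lemma 2.3 it thus suffices to show $[\![M_0]\!]\sim[\![M_1]\!]$.

Let $g_0\sim g_1$ at $(S,K)$. Then
$$g_j(\mathsf{true})=\langle A\rangle f_j\quad\text{with }f_0\sim f_1\text{ at }(S\uplus A,\,K\uplus A_0),$$
$$g_j(\mathsf{false})=\langle D\rangle e_j\quad\text{with }e_0\sim e_1\text{ at }(S\uplus D,\,K\uplus D_0),$$
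where we may take $A$ and $D$ disjoint. Let $\pi$ be an involution that exchanges $A$ with a fresh set $A'$ and fixes all other names. For the second call we use the representation $g_j(\mathsf{true})=\langle A'\rangle(\pi\cdot f_j)$. So $[\![M_j]\!](g_j)=\langle A\cup A'\cup D\rangle s_j$, where $s_j$ is the function of $x$ displayed above.

Let $l,l',r$ be the three functions for $j=0$. Let $L$ consist of the names in $A_0$ that represent reachable configurations with respect to $l$ and $r$. We show that $s_0\sim s_1$ at
$$(S\cup A\cup A'\cup D,\ \ K\cup D_0\cup L).$$

Let $(S_2,K_2)$ extend this world, and let $x\in K_2$. Put $K^*=K_2\cup A_0\cup\pi A_0$. The world $(S_2,K^*)$ extends the three worlds at which the pairs $f_j$, $\pi\cdot f_j$ and $e_j$ are related. Hence $l,l',r$ map $K^*$ into itself, and on $K^*$ they agree with their counterparts for $j=1$. So $s_0(x)$ and $s_1(x)$ compute the same $y$ and take the same branch. Since $A'$ is fresh for $x$, $l$ and $r$, we have $y\in K^*\setminus A'=K_2\cup A_0$.

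If $x\notin A\cup A'$, then $\pi x=x$ and $l'x=\pi(l\,x)$, so $\mathrm{Own}(x)$ fails. Thus $\mathrm{Own}(x)$ implies $x\in K_2\cap(A\cup A')=L$. As no halting configuration is reachable, the first branch is never taken. If the second branch is taken, then $y$ represents a reachable configuration, so $y\in K_2\cup L=K_2$. In every case $s_0$ and $s_1$ return the same name in $K_2$, as required. ∎

### 4.2 The Classification

**Theorem 4.2.** *If $w$ is $(0,\dots,0)$ or $(0,\dots,0,1)$, then contextual equivalence is decidable at all types of profile $w$. For every other finite sequence $w$ of natural numbers, it is undecidable at some type of profile $w$.*

*Proof.* The first statement is the first-order result of [14] together with Theorem 3.9.

For the second, put $\theta_0=\nu$ and $\theta_{p+1}=\theta_p\to\nu$. The type $\theta_p$ has order $p$ and has a closed term $I_p$. Let $w=(w_1,\dots,w_n)$, and let $M_0,M_1$ be the terms of Proposition 4.1. We build terms $M_0',M_1'$ of profile $w$ by placing $M_0,M_1$ in the same context. So $M_0'\approx M_1'$ if the machine does not halt, and it remains to separate them if it does. Every argument $p$ whose type is not specified below has type $\theta_{w_p}$.

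Suppose first that $w_i=1$ for some $i<n$. Give argument $i$ the type $o\to\nu\to\nu$, and give the result the type $\nu$. On receiving its $i$-th argument $g$, the term $M_j'$ computes $s=M_j\,g$. On receiving its last argument $v$, it returns $s\,v$ if $w_n=0$ and $s\,(v\,I_{w_n-1})$ otherwise. It ignores the other arguments. The separating context of Proposition 4.1 adapts directly, passing names as constant functions where necessary.

Otherwise $w_i\ge2$ for some $i$. Give argument $i$ the type
$$\theta_{w_i-1}\to o\to(\nu\to\nu)\to o\to\nu\to\nu,$$
which has order $w_i$, and give the result the type $o$. Call this argument $v$. After receiving all its arguments, $M_j'$ computes
$$\mathsf{let}\ s=M_j\,\big(v\ I_{w_i-1}\ \mathsf{true}\ (\lambda x.x)\big)\ \mathsf{in}\ \nu z.\,\big(v\ I_{w_i-1}\ \mathsf{false}\ s\ \mathsf{true}\ z=z\big).$$
The context supplies a $v$ that, given the flag $\mathsf{true}$, returns the function $g$ of Proposition 4.1. Given the flag $\mathsf{false}$, it performs the separating test on $s$, and returns $\lambda b.\lambda x.x$ or $\lambda b.\lambda x.\mathsf{new}$ according to the outcome. This separates $M_0'$ from $M_1'$. ∎

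## 5 Conclusion and Future Work

We have shown that contextual equivalence in the ν-calculus is decidable at all second-order types whose only functional argument is the last one. At these types every valid equation, including (1), has a finite certificate. The reason is that the closures of a term are orbit-finite and can be folded into one finite pool of names. In terms of the orders of the arguments, the result cannot be extended.

Two questions remain. First, Theorem 4.2 classifies profiles and not individual types. For example, it does not determine the status of $(\nu\to\nu)\to\nu\to\nu$, where closures store functions but the construction of Proposition 4.1 does not apply. Second, we give no complexity bound. An explicit value for $n$ in Proposition 3.8 would provide one, and it would replace the search for a certificate by a fixpoint computation on a finite set.

## References

1. P. A. Abdulla, K. Čerāns, B. Jonsson and Y.-K. Tsay. General decidability theorems for infinite-state systems. *LICS*, 1996.
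2. K. A. Baker and A. F. Pixley. Polynomial interpolation and the Chinese remainder theorem for algebraic systems. *Math. Z.* 143, 1975.
3. N. Benton and V. Koutavas. A mechanized bisimulation for the nu-calculus. Technical Report MSR-TR-2008-129, Microsoft Research, 2008.
4. C. Cotton-Barratt, D. Hopkins, A. S. Murawski and C.-H. L. Ong. Fragments of ML decidable by nested data class memory automata. *FoSSaCS*, 2015. arXiv:1501.04511.
5. G. Ding. Subgraphs and well-quasi-ordering. *J. Graph Theory* 16, 1992.
6. A. Finkel and Ph. Schnoebelen. Well-structured transition systems everywhere! *Theoret. Comput. Sci.* 256, 2001.
7. G. Higman. Ordering by divisibility in abstract algebras. *Proc. London Math. Soc.* (3) 2, 1952.
8. A. Jeffrey and J. Rathke. Towards a theory of bisimulation for local names. *LICS*, 1999.
9. R. Loader. Finitary PCF is not decidable. *Theoret. Comput. Sci.* 266, 2001.
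10. R. Meyer. On boundedness in depth in the π-calculus. *IFIP TCS*, 2008.
11. S. Milius and T. Wißmann. Finitary corecursion for the infinitary lambda calculus. *CALCO*, 2015.
12. M. Minsky. *Computation: Finite and Infinite Machines.* Prentice-Hall, 1967.
13. A. M. Pitts. *Nominal Sets: Names and Symmetry in Computer Science.* Cambridge University Press, 2013.
14. A. M. Pitts and I. Stark. Observable properties of higher order functions that dynamically create local names, or: What's new? *MFCS*, LNCS 711, pages 122–141, 1993.
15. M. Sabok, S. Staton, D. Stein and M. Wolman. Probabilistic programming semantics for name generation. *Proc. ACM Program. Lang.* 5 (POPL), 2021. arXiv:2007.08638.
16. I. Stark. *Names and Higher-Order Functions.* PhD thesis, University of Cambridge, 1994.
17. I. Stark. Categorical models for local names. *LISP and Symbolic Computation* 9, 1996.
18. N. Tzevelekos. Program equivalence with names. *Dagstuhl Seminar Proceedings* 10351, 2010.

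## A Proof of Lemma 2.2

Part (1) is immediate from the definition.

(2) Write $\langle N\rangle x=\langle N_1\rangle x_1$ and $t=\langle N_1\rangle y_1$ with $x_1\models y_1$. Both $N$ and $N_1$ are disjoint from $D=\operatorname{supp}\langle N\rangle x\cup\operatorname{supp}t$. Some permutation $\rho$ fixes $\operatorname{supp}\langle N\rangle x$ pointwise and maps $x_1$ to $x$. It maps $N_1\cap\operatorname{supp}x_1$ onto $N\cap\operatorname{supp}x$.

Choose a permutation $\pi$ that fixes $D$ pointwise, agrees with $\rho$ on $N_1\cap\operatorname{supp}x_1$, and maps the rest of $N_1$ onto a set $N'$ avoiding $D$, $N$ and the given finite set. Then $\pi\cdot x_1=x$, so $y=\pi\cdot y_1$ satisfies $x\models y$. Moreover,
$$t=\pi\cdot t=\langle(N\cap\operatorname{supp}x)\cup N'\rangle y.$$
The remaining names of $N$ lie neither in this binder nor in $\operatorname{supp}t$. They are therefore fresh for $y$ and may be added to the binder. The argument is symmetric in the two sides.

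(3) If $N,d,t'$ exist, then $\kappa^*(s)=\langle N\rangle\kappa(d)\models\langle N\rangle t'$ by (1).

Conversely, write $s=\langle N\rangle d$ and $\kappa(d)=\langle N_1\rangle x$, with $N$ and $N_1$ disjoint from $S\cup\operatorname{supp}t$. Then $\langle N\cup N_1\rangle x\models t$. By (2) we have $t=\langle N\cup N_1\cup N'\rangle y$ with $x\models y$ and $N'\mathbin\#x$. Put $t'=\langle N_1\cup N'\rangle y$. Then $t=\langle N\rangle t'$ and $\kappa(d)=\langle N_1\cup N'\rangle x\models t'$. ∎

## B Proof of Lemma 2.4

We first show, by induction on the type of $y$, that normal forms can be computed for

1. $C[V/y]$ and $V'[V/y]$, where the result is again a value in the second case, and
2. $\mathsf{let}\ y=C'\ \mathsf{in}\ C$,

whenever $V,V',C,C'$ are normal.

For (1), if $y$ is ground then $V$ is a variable and there is nothing to prove. Otherwise $V=\lambda z.C_0$, and we use an inner induction on the term into which we substitute. The variable $y$ occurs only in subterms $\mathsf{let}\ y'=y\,V_1\ \mathsf{in}\ C_1$. After treating $V_1$ and $C_1$, replace this subterm by $\mathsf{let}\ y'=C_0[V_1/z]\ \mathsf{in}\ C_1$. The variables $z$ and $y'$ have smaller types than $y$, so the outer induction hypothesis applies.

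For (2), use induction on $C'$. If $C'$ is a value, apply (1). If it is a conditional, move the let-expression into both branches. If it is a let-expression, use associativity. All these steps preserve denotations.

Now put $\eta(x)=x$ for ground variables and $\eta(u)=\lambda z.\,\mathsf{let}\ y=u\,\eta(z)\ \mathsf{in}\ \eta(y)$ for function variables. These are normal values with the same denotations as the variables. The lemma follows by induction on terms. One normalizes under a λ directly, and in the other cases binds the evaluated subterms to variables and applies (2). For example, $MM'$ has the same denotation as
$$\mathsf{let}\ u=M\ \mathsf{in}\ \mathsf{let}\ z=M'\ \mathsf{in}\ \mathsf{let}\ y=u\,\eta(z)\ \mathsf{in}\ \eta(y).\qquad∎$$

## C Proof of Lemma 2.5

Define
$$\begin{aligned}
\mathsf{sw}_o(v)&=v,\\
\mathsf{sw}_\nu(v)&=\mathsf{if}\ v=x\ \mathsf{then}\ y\ \mathsf{else\ if}\ v=y\ \mathsf{then}\ x\ \mathsf{else}\ v,\\
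\mathsf{sw}_{\theta\to\theta'}(v)&=\lambda z.\ \mathsf{let}\ z'=\mathsf{sw}_\theta(z)\ \mathsf{in}\ \mathsf{let}\ v'=v\,z'\ \mathsf{in}\ \mathsf{sw}_{\theta'}(v').
\end{aligned}$$
The claim is clear at ground types. At a function type let $\pi=(a\ b)$, and write $d(\pi\cdot z)=\langle N\rangle d'$ with $a,b\notin N$. By induction, the denoted function maps $z$ to
$$\langle N\rangle(\pi\cdot d')=\pi\cdot\big(d(\pi\cdot z)\big)=(\pi\cdot d)(z).\qquad∎$$
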